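\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

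\begin{document}

\title{On generic smoothness for dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the generic smoothness theorem, and with it Bertini's theorem, for differential graded algebras in characteristic zero. The algebras need not be connective or come from geometry. Following an idea from Walker's work on curved algebras, we detect the failure of smoothness by the support of a finitely generated twisted Hochschild complex. We control this support by reduction modulo $p$, where a shift operator forces a rank to be divisible by $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dg algebra $A$ over a commutative ring $k$ is called \emph{smooth over $k$} if it is perfect as a module over its derived enveloping algebra $A^e_k=A\otimes_kA^\op$. We call a dg algebra over a noetherian ring $R$ \emph{finite over $R$} if its total cohomology $H^*(A)$ is a finitely generated $R$-module. Our dg algebras are associative and $\Z$-graded, and they may have cohomology in both positive and negative degrees.

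In characteristic zero, a morphism from a smooth variety is smooth over a dense open subset of its target. Our main result is that this remains true for dg algebras:

\begin{thm}\label{main}
Let $F$ be a field of characteristic zero and $S\to R$ a homomorphism of finitely generated commutative $F$-algebras, with $S$ a domain. Let $A$ be a finite dg $R$-algebra that is smooth over $F$. Then there is a nonzero $g\in S$ such that $A[1/g]$ is smooth over $S[1/g]$.
\end{thm}

The ring $R$ serves only to express a finiteness condition, and it may be singular. When $A=R$ we recover the classical theorem. When $R=S$, the theorem says that a proper family of dg categories with smooth total space has smooth and proper general fibres. As far as we know, this was open even for $R=S=F[s]$. It is false in characteristic $p$, as $A=R=F[x]$ and $S=F[x^p]$ show.

The classical proof has two halves: the generic fibre is regular, and regular implies smooth over a perfect field. The first half survives for dg algebras, with regularity read as the existence of a strong generator. The second half depends on having points, or simple modules, on which to test the diagonal, and a general dg algebra provides none. To our knowledge it is unknown whether a proper dg algebra with a strong generator over a perfect field must be smooth. We do not settle that question. Instead we work with the diagonal bimodule throughout.

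\subsection{The global form}
Let $X$ be a scheme of finite type over $F$. By a \emph{finite dg algebra on $X$} we mean an algebra object $\cA$ of the quasi-coherent derived category of $X$ whose total cohomology sheaf is coherent. Given $f\colon X\to Y$, we say $\cA$ is \emph{smooth over $Y$} if $\Gamma(U,\cA)$ is smooth over $\cO(V)$ for all affine opens with $f(U)\subseteq V$. For $X$ separated and $Y$ affine, this is the usual smoothness of the dg category of perfect $\cA$-modules. Every $\Perf(X)$-linear dg category with a generator and with bounded coherent local Hom complexes is Morita equivalent to one of these.

\begin{cor}\label{sard}
Let $f\colon X\to Y$ be a morphism of schemes of finite type over a field $F$ of characteristic zero, with $Y$ integral. If a finite dg algebra $\cA$ on $X$ is smooth over $F$, then it is smooth over a dense open subset of $Y$. In particular, its derived fibres over the points of this subset are smooth.
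\end{cor}

\subsection{Bertini's theorem}

\begin{cor}\label{bertini}
With $X$ and $\cA$ as in Corollary \ref{sard}, let $f\colon X\to\bP^r_F$ be any morphism, $r\geq1$. For a general hyperplane $H$, the derived restriction $\cA\otimes_{\cO_X}Lf^*\cO_H$ is smooth over $F$.
\end{cor}

\begin{ex}
Let $\mathcal C$ be a smooth and proper dg category over $F$ with a $\Perf(\bP^r)$-linear structure, as in homological projective duality \cite{Kuz,Perry}. Its local Hom complexes are perfect on $\bP^r$ by Beilinson's theorem. So a general hyperplane section of $\mathcal C$ is again smooth and proper.
\end{ex}

\begin{ex}
Suppose $\cA$ is a categorical resolution of $X\subseteq\bP^r$, in the sense that $\cA$ is finite and smooth and has a perfect module whose sheaf of derived endomorphisms is $\cO_X$. Then $\cA$ restricts to a categorical resolution of a general hyperplane section of $X$.
\end{ex}

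\subsection{Connections with other results}
The closest earlier result is due to Rennemo, Segal and Van den Bergh \cite{RSV}, who proved generic smoothness and Bertini's theorem for noncommutative resolutions given by coherent sheaves of ordinary algebras. Regularity and smoothness have been compared for finite-dimensional dg algebras by Orlov \cite{Orlov} and for proper connective ones by Raedschelders and Stevenson \cite{RS}. Pomerleano and Seidel \cite{PS} obtain smoothness of a family of $A_\infty$-categories away from finitely many fibres when a polynomial equation for a Kodaira--Spencer class is given. Theorem \ref{main} needs no input of that kind.

The plan of the proof comes from Walker's paper \cite{Walker}. He writes the Hochschild homology of a category of curved modules as the local cohomology of a finitely generated complex, namely type II Hochschild homology, and he analyses supports with Koszul objects. He deduces that smoothness of a matrix factorization category is a property of the support of that complex \cite[Theorems 1.1, 1.6 and 4.1]{Walker}. In his setting the support is the critical locus of a function, so classical generic smoothness can be applied to it. We use the same mechanism in the opposite direction: we bound the support directly and deduce generic smoothness. The encoding of a curvature by a circle action is taken from Preygel \cite{Preygel}.

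The reduction modulo $p$ draws on Kaledin's noncommutative Cartier isomorphism \cite{Kaledin}, its treatment through topological Hochschild homology by Mathew \cite{Mathew}, and the base $\bS[\varpi]$ of Bhatt, Morrow and Scholze \cite{BMS}. Our shift operator is the Mellin transform of Getzler's Gauss--Manin connection \cite{Getzler}. Its use is modelled on the role of the Azumaya property of differential operators in Bitoun's work on holonomic modules \cite{Bitoun}. For other applications of characteristic $p$ to noncommutative connections, see \cite{PVV,Chen,Rez}.

\section{Outline of the proof}

It is enough to enlarge the base one variable at a time. So let $A$ be smooth over $F$ and finite over $R=F[x_1^{\pm1},\dots,x_n^{\pm1}]$, and set $s=x_1$ and $Q=F[s^{\pm1}]$. We want $A$ to be generically smooth over $Q$. There are three steps.

The algebra $A^e_Q$ is the hypersurface in $A^e_F$ cut out by $w^e=s\otimes1-1\otimes s$. The diagonal bimodule is perfect over $A^e_F$, so it may be thought of as a perfect curved module with curvature $tw^e$, where $t$ has degree two. Smoothness over $Q$ amounts to nilpotence of $t$ on this module. In the first step, carried out in Section \ref{sec:support}, we test this with Koszul objects. The problem becomes one of showing that $HH(A/Q,M)$ is bounded for certain bimodules $M$ that are finite-dimensional over a field $K\supseteq Q$.

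The second step is a local cohomology formula. The unit $s$ defines an action of the circle $\T$ on the finite-dimensional complex $V=HH(A/F,M)$, and
\begin{equation}\label{eq:outline}
\Sigma\,HH(A/Q,M)\simeq R\Gamma_{(t)}\bigl(V^{h\T}\bigr).
\end{equation}
The complex $V^{h\T}$ is finitely generated over $K[t]$ and plays the part of type II Hochschild homology. For comparison, if $A$ is smooth and commutative, then $HH(A/F)^{h\T}$ is the twisted complex $(\Omega^\cdot_{A/F}[t],t\,ds/s)$. By \eqref{eq:outline}, we must show that $V^{h\T}$ is supported at $t=0$.

The third step proves this. After spreading out (Section \ref{sec:spread}) we reduce modulo a large prime $p$ and pass to the $p$-th tensor power of $M$, whose Hochschild homology has an action of $\T\times C_p$. Its equivariant cohomology is a module over a polynomial ring in $t$ and a second class $u$, and $s$ acts on it by the shift $t\mapsto t\pm u$. A determinant argument shows that, with $u$ inverted, its rank is divisible by $p$. A Cartier isomorphism bounds the same rank independently of $p$, so the rank is zero (Section \ref{sec:charp}). Semicontinuity of support brings this back to characteristic zero (Section \ref{sec:lift}). The steps are assembled in Section \ref{sec:completion}.

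\section{Background on smoothness and Hochschild homology}

\subsection{Notation and terminology}
Tensor products, Hom complexes and fixed points are derived, and $V/a$ denotes the cofibre of $a$ on $V$. We regard dg algebras as algebra objects in derived $\infty$-categories and commutative rings as $\bE_\infty$-rings, with $H^i=\pi_{-i}$. \emph{Bounded} means having finitely many nonzero cohomology groups. A spectrum is \emph{bounded below} if $\pi_i=0$ for $i\ll0$.

Let $A$ be an algebra over an $\bE_\infty$-ring $k$. A \emph{$k$-central bimodule} is an $A^e_k$-module $M$, and $HH(A/k,M)=M\otimes_{A^e_k}A$. We omit $M$ when $M=A$, and we write $THH$ when $k$ is the sphere spectrum $\bS$. If $A$ and $M$ are linear over an $\bE_\infty$-$k$-algebra $k'$, then $HH(A/k,M)$ is a module over the $\bE_\infty$-ring $HH(k'/k)$, hence over $k'$, and
\begin{equation}\label{eq:trans}
HH(A/k,M)\otimes_{HH(k'/k)}k'\simeq HH(A/k',M).
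\end{equation}

\subsection{Smoothness}
Let $k\to R$ be a map of commutative rings and $A$ a dg $R$-algebra. The next two lemmas are standard.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Smoothness over $k$ is preserved by base change, tensor products, opposites, and inverting elements of $R$.
\item If $k\to R$ factors through an \'etale $k$-algebra or a localization $k'$ of $k$, then $A$ is smooth over $k$ if and only if it is smooth over $k'$.
\item Suppose $R$ is finitely generated over $k$ and $g_1,\dots,g_r$ generate the unit ideal of $R$. If each $A[1/g_i]$ is smooth over $k$, then so is $A$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the new diagonal is obtained from the old ones by extension of scalars. In (2), $A^e_{k'}$ is a direct factor of $A^e_k$. For (3), perfectness of an $A^e_k$-module is Zariski local on $\Spec H^0(R\otimes_kR)$. The opens $D(g_i\otimes g_i)$ cover the diagonal, and $A$ vanishes off the diagonal.
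\end{proof}

\begin{lem}\label{lem:reg}
Assume $A$ is smooth over $k$.
\begin{enumerate}
\item For any dg $k$-algebra $C$, an $(A,C)$-bimodule that is perfect over $C$ is a perfect bimodule.
\item An $A$-module that is perfect over $R$ is perfect over $A$.
\item Let $M$ be an $R$-central bimodule that is perfect over $R$. Then $M$ is perfect over $A^e_k$, and $M^{\otimes_Aj}$ and $HH(A/k,M^{\otimes_Aj})$ are perfect over $R$ for all $j\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
A bimodule $N=A\otimes_AN$ lies in the thick closure of $A\otimes_kN$, which gives (1). If $N$ is as in (2), it is therefore perfect over $A\otimes_kR$. So $A\otimes_{A\otimes_kR}N$ is perfect over $A$, and it has $N$ as a retract. For (3), apply (2) to $A^e_k$, viewed as an $R$-algebra through its first factor, and to $A$. The latter shows that $M$ is perfect on each side, so $M^{\otimes_Aj}$ is perfect over $R$. Finally, $HH(A/k,M')$ lies in the thick closure of the $R$-module $M'$ for each $R$-central bimodule $M'$.
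\end{proof}

\subsection{Circle actions and local cohomology}
Let $V$ be a $\Z$-module spectrum with an action of $\T$. Then $V^{h\T}$ is a $t$-complete module over $\Z^{h\T}$, whose cohomology is $\Z[t]$ with $t\in H^2$. We have $V^{h\T}/t\simeq V$, and the Tate construction is $V^{t\T}\simeq V^{h\T}[t^{-1}]$. There is a fibre sequence
\begin{equation}\label{eq:norm}
\Sigma V_{h\T}\to V^{h\T}\to V^{t\T};
\end{equation}
see \cite[I.4.3 and IV.4.12]{NS}. We need the following theorem of Antieau, Mathew and Nikolaus.

\begin{prop}[{\cite[Proposition 2.13, Theorem 2.15 and its proof]{AMN}}]\label{prop:AMN}
Let $E$ be an $\bE_\infty$-$\Z$-algebra such that $\pi_*E$ is even, regular noetherian, and of finite Krull dimension. Let $P$ be an $E$-module with an $E$-linear $\T$-action such that $\pi_*P$ is finitely generated. Then $P$ lies in the thick subcategory generated by $E$ with the trivial action. Hence $\pi_*P^{h\T}$ is finitely generated over the noetherian graded ring $\pi_*E^{h\T}=(\pi_*E)[[t]]$, and
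$$P^{h\T}\otimes_{E^{h\T}}(E')^{h\T}\simeq(P\otimes_EE')^{h\T}$$
for every $\bE_\infty$-$E$-algebra $E'$.
\end{prop}

Here power series rings are formed in the graded sense.

Let $L\T^m$ be the group of loops $z\mapsto\lambda z^a$ in $\T^m$, with $\lambda\in\T^m$ and $a\in\Z^m$. It is a model for the free loop group, and $THH(\bS[x_1^{\pm1},\dots,x_m^{\pm1}])\simeq\bS[L\T^m]$. So if $A$ and $M$ are linear over a ring in which $x_1,\dots,x_m$ are units, then $L\T^m$ acts on $HH(A/k,M)$. The standard loop $\gamma_i$ in the $i$-th coordinate acts as $x_i$. From now on, $\T$ always acts through the \emph{constant loops in the first coordinate}. This action depends on $s=x_1$, and it is not the action of Connes.

\begin{prop}\label{prop:lc}
Let $k$ be a commutative ring and $Q=k[s^{\pm1}]$. For a dg $Q$-algebra $A$ and a $Q$-central bimodule $M$, set $V=HH(A/k,M)$. Then $\Sigma\,HH(A/Q,M)\simeq R\Gamma_{(t)}(V^{h\T})$. If $V$ is bounded and $V^{t\T}=0$, then $HH(A/Q,M)$ is bounded.
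\end{prop}

\begin{proof}
We have $HH(Q/k)=k[L\T]$, and its augmentation to $Q$ is the quotient by the constant loops. So \eqref{eq:trans} gives $HH(A/Q,M)\simeq V_{h\T}$, and the formula is \eqref{eq:norm}. For bounded $V$, the cohomology of $V_{h\T}$ vanishes in large positive degrees and that of $V^{h\T}$ vanishes in large negative degrees. This gives the last claim.
\end{proof}

\subsection{Topological Hochschild homology}\label{ss:THH}
Fix an odd prime $p$ and variables $y=(y_1,\dots,y_e)$. We use the following known facts.

\begin{enumerate}
\item[(T1)] For a ring spectrum $B$ and a bimodule $N$, the group $C_p$ acts on $THH(B,N^{\otimes_Bp})$ by rotation, and there is a map
$$\varphi\colon THH(B,N)\to THH(B,N^{\otimes_Bp})^{tC_p}.$$
It is natural and lax symmetric monoidal in the pair $(B,N)$, and for $N=B$ it is the cyclotomic Frobenius. It is obtained by applying the lax symmetric monoidal Tate diagonal to the terms $N\otimes B^{\otimes q}$ of the cyclic bar construction, as in \cite[III.2, III.3 and IV.2]{NS}; see also \cite{KMN}.

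\item[(T2)] On $\bS[L\T^m]$, the $\bE_\infty$-map $\varphi$ is induced by the homomorphism $L\T^m\to(L\T^m)^{C_p}$ sending $\gamma(z)$ to $\gamma(z^p)$ \cite[IV.3]{NS}. This homomorphism fixes the constant loops and sends $\gamma_i$ to $\gamma_i^p$.

\item[(T3)] Let $k=\F_p(y)$ and $\bar D=HH(k/\bS[y])$. By B\"okstedt's theorem, $\pi_*\bar D=k[\sigma]$ with $\sigma\in\pi_2$. The $\bE_\infty$-map
$$THH(k)\xrightarrow{\varphi}THH(k)^{tC_p}\to k^{tC_p}$$
factors through $\bar D$ \cite[Construction 11.5]{BMS}. The resulting map $\bar D\to k^{tC_p}$ is the Frobenius of $k$ on $\pi_0$, and it sends $\sigma$ to a unit \cite[IV.1.2 and IV.4.13]{NS}.

\item[(T4)] Let $\Lambda=\Z[y]_{(p)}$, the localization at the prime ideal $(p)$. Make it an algebra over $\bS[\varpi,y]$ by $\varpi\mapsto p$, and set $D=HH(\Lambda/\bS[\varpi,y])$. Base change along $\varpi\mapsto0$ gives $D\otimes_{\bS[\varpi]}\bS\simeq\bar D$, and $\pi_*D=\Lambda[\sigma]$. Indeed, the homotopy groups of $D$ are finitely generated over $\Lambda$, and $D/p\simeq\bar D$; compare \cite[Proposition 11.10]{BMS}.
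\end{enumerate}

\begin{lem}\label{lem:fg}
Let $(\bS',\Lambda',D')$ be either $(\bS[y],k,\bar D)$ or $(\bS[\varpi,y],\Lambda,D)$, and let $\cO$ be a localization of $\Lambda'[x_1^{\pm1},\dots,x_m^{\pm1}]$. Let $A$ be a bounded dg $\cO$-algebra, smooth over $\Lambda'$, and let $M$ be an $\cO$-central bimodule, perfect over $\cO$. Then $P=HH(A/\bS',M)$ is a module with $\T$-action over $E=\cO\otimes_{\Lambda'}D'$. Moreover, $P$ is bounded below, $P/\sigma\simeq HH(A/\Lambda',M)$, and $\pi_*P$ is finitely generated over $\pi_*E=\cO[\sigma]$.
\end{lem}

\begin{proof}
The $\bE_\infty$-ring $HH(\cO/\bS')$ acts on $P$ and receives a map from $E\otimes\bS[\T]$. The formula for $P/\sigma$ is \eqref{eq:trans}. The functor $HH(A/\bS',-)$ sends $A^e_{\Lambda'}$ to $A\otimes_{\Lambda'}D'$, which is bounded below. Since $M$ is perfect over $A^e_{\Lambda'}$ by Lemma \ref{lem:reg}, $P$ is bounded below too. The quotient $\pi_*P/\sigma\pi_*P$ embeds in $\pi_*(P/\sigma)$, which is finitely generated over $\cO$ by the same lemma. Now apply the graded Nakayama lemma.
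\end{proof}

\section{Supports and a criterion for generic smoothness}\label{sec:support}

Let $k$ be a noetherian ring and $R=k[x_1^{\pm1},\dots,x_n^{\pm1}]$ with $n\geq1$. We call a dg $R$-algebra $A$ \emph{admissible over $k$} if it is perfect over $R$ and smooth over $k$. Put $s=x_1$ and $Q=k[s^{\pm1}]$, and consider the $R$-central bimodule
$$A^!=\Hom_{A^e_R}(A,A^e_R).$$
Suppose $k$ is a domain with fraction field $F$. A \emph{test ring} is an $R$-algebra which, after renumbering $x_2,\dots,x_n$, has the form
$$T=K[x_{m+1},\dots,x_n]/(f_{m+1},\dots,f_n),\qquad K=F(x_1,\dots,x_m),$$
where $1\leq m\leq n$ and each $f_i\in K[x_i]$ is monic with $f_i(0)\neq0$. Thus $T$ is a Koszul complex over a localization of $R$. This section proves:

\begin{thm}\label{thm:crit}
Let $A$ be admissible over a noetherian domain $k$. The following are equivalent:
\begin{enumerate}
\item $A[1/g]$ is smooth over $Q[1/g]$ for some nonzero $g\in Q$;
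\item $A\otimes_QF(s)$ is smooth over $F(s)$;
\item $HH(A/Q,A^!\otimes_RT)$ is bounded for every test ring $T$.
\end{enumerate}
\end{thm}

We begin with two lemmas.

\begin{lem}\label{lem:dual}
There are equivalences $\Hom_{A^e_k}(A,A^e_k)\simeq\Sigma^{-n}A^!$ and $\Hom_{A^e_Q}(A,A^e_Q)\simeq\Sigma^{1-n}A^!$. The module $H^*(A^!)$ is finitely generated over $R$, and $A^!$ commutes with localization of $k$.
\end{lem}

\begin{proof}
The kernel of $R\otimes_kR\to R$ is generated by a regular sequence of length $n$, and $A^e_R=A^e_k\otimes_{R\otimes_kR}R$. Self-duality of the Koszul complex gives $\Hom_{A^e_k}(A^e_R,A^e_k)\simeq\Sigma^{-n}A^e_R$, and the first equivalence follows by adjunction. The second is proved in the same way. So $A^!$ is a shift of the dual of a perfect $A^e_k$-module. It therefore commutes with localization, and its cohomology is finitely generated over $R\otimes_kR$, which acts through $R$.
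\end{proof}

Write $C=A^e_Q$, an $R$-algebra through its first factor, and $A^\vee=\Hom_C(A,C)$. Define a complex of $R$-modules
$$\Phi=\cone\bigl(A^\vee\otimes_CA\to\Hom_C(A,A)\bigr).$$
Its support plays the role of the critical locus of $s$.

\begin{lem}\label{lem:Phi}
We have $\Phi\simeq\Sigma^2\Phi$, each $H^i(\Phi)$ is finitely generated over $R$, and $H^i\Hom_C(A,A)=0$ for $i\ll0$.
\end{lem}

\begin{proof}
Since $Q$ is the quotient of $Q\otimes_kQ$ by the non-zero-divisor $w^e$, there is a fibre sequence $\Sigma Q\to Q\otimes_{Q\otimes_kQ}Q\to Q$ of $Q$-bimodules over $Q\otimes_kQ$. Tensoring it with $A$ gives a fibre sequence of $C$-modules
$$G\to A\xrightarrow{\,t\,}\Sigma^2A,\qquad G=C\otimes_{A^e_k}A.$$
The module $G$ is perfect. The exact functor $N\mapsto\cone(A^\vee\otimes_CN\to\Hom_C(A,N))$ kills perfect modules, so $\Phi\simeq\Sigma^2\Phi$.

The map $G\to A$ splits over $A^e_k$, so $t$ is zero on cohomology. Hence $A$ is the colimit of the fibres of the maps $t^j\colon A\to\Sigma^{2j}A$. This is an exhaustive filtration with quotients $\Sigma^{2j}G$, $j\geq0$. It exhibits $\Hom_C(A,A)$ as the limit of a tower with layers $\Sigma^{-2j}\Hom_{A^e_k}(A,A)$. Since $\Hom_{A^e_k}(A,A)$ is bounded, the last assertion follows.

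The filtration also exhibits $A^\vee\otimes_CA$ as a colimit with layers $\Sigma^{2j}A^\vee\otimes_{A^e_k}A$. The complex $A^\vee\otimes_{A^e_k}A$ has finitely generated total cohomology, by smoothness and Lemma \ref{lem:dual}. So each $H^i(A^\vee\otimes_CA)$ is finitely generated. For $i\ll0$ we have $H^i(\Phi)\cong H^{i+1}(A^\vee\otimes_CA)$, and periodicity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Clearly (1) implies (2). The bimodule $A^!\otimes_RT$ is bounded and $F(s)$-linear, so (2) implies (3).

Assume (3), and let $\fp$ be a prime of $R$ with $\fp\cap Q=0$. Then $s$ is transcendental over $F$ in the residue field of $\fp$. After renumbering, $x_1,\dots,x_m$ is a transcendence basis of that field. Let $f_i$ be the minimal polynomial of $x_i$ over $K$ for $i>m$, and let $T$ be the resulting test ring.

By Lemma \ref{lem:dual} and (3), $(A^\vee\otimes_CA)\otimes_RT$ is bounded. Since $T$ has finite flat dimension over $R$, Lemma \ref{lem:Phi} gives $H^i(\Phi\otimes_RT)=0$ for $i\ll0$. By periodicity, $\Phi\otimes_RT=0$. Thus the Koszul complex of $\Phi_\fp$ on the elements $f_i\in\fp R_\fp$ is exact. As the cohomology of $\Phi_\fp$ is finitely generated in each degree, Nakayama's lemma gives $\Phi_\fp=0$.

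It follows that $H^0(\Phi)\otimes_QF(s)=0$. So some nonzero $g\in Q$ kills the class of $\id_A$, and $g\cdot\id_A$ lifts to $A^\vee\otimes_CA$. Write $A$ as a filtered colimit of perfect $C$-modules $A_\alpha$. The lift comes from some $A^\vee\otimes_CA_\alpha\simeq\Hom_C(A,A_\alpha)$, so $g\cdot\id_A$ factors through $A_\alpha$. Therefore $A[1/g]$ is a retract of a perfect $C[1/g]$-module, which is (1).
\end{proof}

\section{Spreading out}\label{sec:spread}

An admissible algebra need not be finitely presented as an $R$-algebra. The purpose of this section is to show that it can nevertheless be spread out.

\begin{thm}\label{thm:spread}
Let $k=\colim k_i$ be a filtered colimit of noetherian rings with flat transition maps, with $k$ noetherian. If $A$ is admissible over $k$, then $A\simeq A_i\otimes_{k_i}k$ as dg $R$-algebras, for some $i$ and some $A_i$ admissible over $k_i$.
\end{thm}

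We use these standard facts about the $\infty$-category of associative dg algebras \cite{TV,Toen}. Compact algebras are smooth. Compact algebras descend along filtered colimits of base rings. The functor $\Perf(-)$ commutes with filtered colimits of algebras.

For dg $k$-algebras $A$ and $B$, let $\cM(A,B)$ be the space of $(A,B)$-bimodules that are perfect over $B$. The fibre of $\cM(A,B)\to\Perf(B)^\simeq$ over a module $P$ is the space of algebra maps $A\to\operatorname{End}_B(P)$. Hence $A$ is compact if and only if $\cM(A,-)$ commutes with filtered colimits.

\begin{lem}\label{lem:compact}
An admissible algebra is compact as an associative dg $k$-algebra.
\end{lem}

\begin{proof}
For $A=R$ we have $\cM(R,B)=\operatorname{Map}(\T^n,\Perf(B)^\simeq)$. This commutes with filtered colimits because $\T^n$ is a finite complex.

In general, let $B=\colim B_\alpha$. By Lemma \ref{lem:reg}(1), $\cM(A,B)$ is a union of components of the space of perfect bimodules, and the latter commutes with filtered colimits. It remains to show that a perfect $(A,B_\alpha)$-bimodule $N$ that becomes perfect over $B$ does so at a finite stage. Since $A$ is perfect over $R$, the restriction of $N$ is a perfect $(R,B_\alpha)$-bimodule. So the claim follows from the case $A=R$.
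\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Put $R_i=k_i[x_1^{\pm1},\dots,x_n^{\pm1}]$. We enlarge $i$ as needed, replacing all data by their base changes. By Lemma \ref{lem:compact}, the $k$-algebra $A$ descends to a compact, hence smooth, $k_i$-algebra $A_i$. The unit $R\to A$ descends to a map $\eta\colon R_i\to A_i$ of associative algebras, not yet central.

Since $A_i$ is compact, the point $A\in\cM(A,R)$ descends to an $(A_i,R_i)$-bimodule $P_i$ that is perfect over $R_i$. Both $P_i$ and $A_i$ are perfect $(A_i,R_i)$-bimodules, by Lemma \ref{lem:reg}(1) for the smooth algebras $A_i$ and $R_i$ respectively. They agree over $k$, hence at a finite stage. So we may assume that $A_i$ is perfect over $R_i$ via $\eta$. In particular it is bounded.

For $j\geq i$, let $Z_j$ be the Hochschild cohomology of $A_j$ over $k_j$, an $\bE_2$-algebra. By smoothness, $Z_j\simeq Z_i\otimes_{k_i}k_j$, and $\colim Z_j$ is the Hochschild cohomology of $A$ over $k$. By flatness the $Z_j$ are uniformly bounded. An $R_j$-algebra structure on the $k_j$-algebra $A_j$ is the same as a $k_j$-linear $\bE_2$-map $R_j\to Z_j$ \cite[\S\S4.8.5 and 5.3.1]{HA}. As $R_j$ is the group ring of $\Z^n$, this is a pointed map
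$$B\T^n\to B^2GL_1(Z_j).$$
The targets are uniformly truncated and $B\T^n$ has finite skeleta. So the map defining the $R$-algebra structure of $A$ comes from a finite stage. We obtain an $R_j$-algebra structure on $A_j$ whose base change is the given one. Since $R_j$ is compact, its unit agrees with $\eta$ after enlarging $j$. Then $A_j$ is admissible.
\end{proof}

\section{A vanishing theorem in characteristic $p$}\label{sec:charp}

Throughout this section $p$ is an odd prime, $k=\F_p(y)$, and $\ell=k(x_1,\dots,x_m)$ with $m\geq1$. Set $\bar E=\ell\otimes_k\bar D$, so that $\pi_*\bar E^{h\T}=\ell[\sigma][[t]]$.

\begin{thm}\label{thm:charp}
Let $B$ be a bounded dg $\ell$-algebra that is smooth over $k$, and let $N$ be an $\ell$-central bimodule that is perfect over $\ell$. Assume that $h=\dim_\ell H^*HH(B/k,N)$ is less than $p$. Then for $\bar P=HH(B/\bS[y],N)$, the $\ell[\sigma][[t]]$-module $\pi_*\bar P^{h\T}$ is torsion.
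\end{thm}

We compare $\bar P$ with the complex
$$Y=HH(B/k,N^{\otimes_Bp}).$$
By Lemma \ref{lem:reg}, $H^*(Y)$ is finite-dimensional over $\ell$. The complex $Y$ is a $C_p$-equivariant module over $HH(\ell/k)$, hence over $k[L\T^m]$, where $C_p$ rotates loops. So the group $\Gamma=L\T^m\rtimes C_p$ acts $k$-linearly on $Y$. The elements $\gamma_i^p$ and the circle $\T$ are central in $\Gamma$. Write
$$\ell'=k(x_1^p,\dots,x_m^p).$$

The first lemma is a form of Kaledin's Cartier isomorphism, with coefficients.

\begin{lem}\label{lem:cartier}
The map $\varphi$ induces a $\T$-equivariant equivalence $\bar P\otimes_{\bar D}k^{tC_p}\simeq Y^{tC_p}$. It is $k^{tC_p}$-linear and carries the action of $x_i$ to that of $\gamma_i^p$.
\end{lem}

\begin{proof}
By (T1), for each $k$-central bimodule $N'$ we have a natural map
\begin{equation}\label{eq:cartier}
THH(B,N')\otimes_{THH(k)}k^{tC_p}\to HH(B/k,(N')^{\otimes_Bp})^{tC_p}.
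\end{equation}
For $N'=N$ its source is $\bar P\otimes_{\bar D}k^{tC_p}$ by (T3), and it has the stated linearity by (T1) and (T2).

Both sides of \eqref{eq:cartier} are exact in $N'$. For the target this is the argument of \cite[III.1.1]{NS}: a cofibre sequence gives a finite equivariant filtration of the $p$-th power whose mixed terms are induced from the trivial group. Since $N$ is perfect over $B^e_k$, it suffices to treat $N'=B\otimes_kB$.

Let $U$ be the complex underlying $B$. Consider the map of pairs $(k,U)\to(B,B\otimes_kB)$ given by $v\mapsto v\otimes1$. It induces equivalences
$$U\simeq HH(B/k,B\otimes_kB)\quad\text{and}\quad U^{\otimes_kp}\simeq HH(B/k,(B\otimes_kB)^{\otimes_Bp}).$$
It also induces an equivalence on $THH$: both sides are bounded below $THH(k)$-modules, so this can be checked after applying $-\otimes_{THH(k)}k$. We are thus reduced to pairs $(k,U)$ with $U$ a bounded complex, and by exactness to $U=\bigoplus_Ik$ in degree zero.

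Now $U^{\otimes p}$ is the sum of $\bigoplus_Ik$ and a free $k[C_p]$-module. So both sides of \eqref{eq:cartier} are direct sums over $I$, and we may take $U=k$. In that case the map is the identity of $k^{tC_p}$.
\end{proof}

Set $E'=\bar E\otimes_{\bar D}k^{tC_p}$. By (T3), $\pi_0E'$ is the Frobenius twist $\ell\otimes_kk$, which we identify with $\ell'$ by $a\otimes b\mapsto a^pb$. Each $\pi_iE'$ is one-dimensional over $\ell'$, and $\sigma$ is a unit in $\pi_*E'$. By Lemma \ref{lem:fg}, the module $\pi_*\bar P$ is generated by at most $h$ elements over $\ell[\sigma]$. So $\bar P[\sigma^{-1}]$ is free of rank at most $h$ over $\bar E[\sigma^{-1}]$. Since $Y^{tC_p}\simeq\bar P\otimes_{\bar E}E'$ by Lemma \ref{lem:cartier}, we obtain
\begin{equation}\label{eq:bound}
\dim_{\ell'}H^i(Y^{tC_p})\leq h\quad\text{for all }i,
\end{equation}
where $x_j^p\in\ell'$ acts as $\gamma_j^p$.

The next lemma is the source of divisibility by $p$.

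\begin{lem}\label{lem:det}
Let $W$ be a finitely generated $\ell'[\tau]$-module of rank $r$. Suppose $\theta$ is an $\ell'$-linear automorphism of $W$ with $\theta\tau=(\tau\pm1)\theta$ and $\theta^p=x_1^p$. Then $p$ divides $r$.
\end{lem}

\begin{proof}
The map $\theta$ preserves the torsion submodule, so we may assume $W$ is free. It induces a semilinear automorphism of $\bigwedge^rW$, which sends a generator $v$ to $cv$ for a unit $c\in\ell'[\tau]^\times=(\ell')^\times$. Then $c^p=(x_1^p)^r$. But $x_1^p$ is one of the independent variables of the rational function field $\ell'$ over $k$. Comparing orders of vanishing in that variable gives $p\mid r$.
\end{proof}

\begin{lem}\label{lem:tate}
We have $(Y^{tC_p})^{t\T}=0$.
\end{lem}

\begin{proof}
Let $H=\T\times C_p\subseteq\Gamma$. Let $t,u\in H^2(BH;k)$ be the first Chern classes of the characters $(\lambda,\zeta)\mapsto\lambda$ and $(\lambda,\zeta)\mapsto\zeta$. Since $Y$ is bounded, $Y^{tC_p}=Y^{hC_p}[u^{-1}]$.

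The central elements $\gamma_j^p$ make $H^*(Y^{hH})$ a module over $k[x_1^{\pm p},\dots,x_m^{\pm p}][t,u]$. The Postnikov filtration of $Y$ is finite, and its layers contribute
$$H^*(BH;H^qY)=H^*(C_p;H^qY)[t].$$
These are finitely generated $\ell'[t,u]$-modules, because $H^qY$ is finite-dimensional over $\ell'$. Hence $H^*(Y^{hH})$ is also a finitely generated $\ell'[t,u]$-module.

Put $X=Y^{hH}[u^{-1}]$ and $\tau=t/u$. Each $H^i(X)$ is a finitely generated $\ell'[\tau]$-module. Since $X/t\simeq Y^{tC_p}$, the quotient $H^i(X)/\tau H^i(X)$ embeds in $H^i(Y^{tC_p})$. By \eqref{eq:bound}, the rank of $H^i(X)$ is at most $h$.

Rotation by $\zeta\in C_p$ multiplies the loop $\gamma_1$ by the constant loop $\zeta\in\T$. So $\gamma_1$ normalizes $H$, and conjugation by it is $(\lambda,\zeta)\mapsto(\lambda\zeta^{\pm1},\zeta)$. Therefore $\gamma_1$ acts on $H^*(Y^{hH})$, semilinearly for the substitution
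$$t\mapsto t\pm u,\qquad u\mapsto u.$$
It commutes with $k$ and with the $\gamma_j^p$, and its $p$-th power is $x_1^p$. By Lemma \ref{lem:det}, the rank of $H^i(X)$ is divisible by $p$. As $h<p$, this rank is zero.

Thus $H^*(X)=W_0\oplus W_1$, where $t$ is nilpotent on $W_0$ and bijective on $W_1$. The $t$-completion of $X$ therefore has cohomology $W_0$. The natural map $X\to(Y^{tC_p})^{h\T}$ is an equivalence modulo $t$, and its target is $t$-complete. So the target is this completion, and it vanishes once $t$ is inverted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Lemmas \ref{lem:cartier} and \ref{lem:tate} give $(\bar P\otimes_{\bar E}E')^{t\T}=0$. This statement concerns only a spectrum with $\T$-action, so we may compute it with the class $t$ coming from $\bar E$. By Lemma \ref{lem:fg} and Proposition \ref{prop:AMN},
\begin{equation}\label{eq:vanish}
\bar P^{h\T}\otimes_{\bar E^{h\T}}(E')^{t\T}=0.
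\end{equation}

A nonzero homogeneous element of $\ell[\sigma][[t]]$ has lowest term $c\sigma^bt^a$ with $c\in\ell^\times$. Since $c$ and $\sigma$ are units in $\pi_*E'$, it becomes a unit in $\pi_*(E')^{t\T}=(\pi_*E')((t))$. Hence $(E')^{t\T}$ is a nonzero module over the graded field $\mathcal K$ obtained from $\bar E^{h\T}$ by inverting all nonzero homogeneous elements. Such a module is free. So \eqref{eq:vanish} gives $\bar P^{h\T}\otimes_{\bar E^{h\T}}\mathcal K=0$, as required.
\end{proof}

\section{Passage to characteristic zero}\label{sec:lift}

Let $p$ be an odd prime and consider the discrete valuation rings
$$\Lambda=\Z[y]_{(p)}\subseteq\cO=\Z[y,x_1,\dots,x_m]_{(p)}.$$
Their residue fields are the fields $k\subseteq\ell$ of Section \ref{sec:charp}. Write $F\subseteq K$ for their fraction fields, and $s=x_1$. We prove:

\begin{thm}\label{thm:lift}
Let $A$ be a bounded dg $\cO$-algebra that is smooth over $\Lambda$, and let $M$ be an $\cO$-central bimodule that is perfect over $\cO$. If
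$$\dim_\ell H^*\bigl(HH(A/\Lambda,M)/p\bigr)<p,$$
then $HH(A_\Q/F[s^{\pm1}],M_\Q)$ is bounded.
\end{thm}

\begin{proof}
Set $E=\cO\otimes_\Lambda D$ and $P=HH(A/\bS[\varpi,y],M)$. By Lemma \ref{lem:fg} and Proposition \ref{prop:AMN}, $\pi_*P^{h\T}$ is finitely generated over the graded domain $\cO[\sigma][[t]]$. We examine its support at the prime $(p)$ and then at the generic point.

Base change along $\varpi\mapsto0$ identifies $E/p$ with $\bar E$. It identifies $P/p$ with the module $\bar P$ attached to $B=A/p$ and $N=M/p$. These satisfy the hypotheses of Theorem \ref{thm:charp}. So $\pi_*P^{h\T}/p\,\pi_*P^{h\T}$, which embeds in $\pi_*\bar P^{h\T}$, is a torsion module over $\ell[\sigma][[t]]$. By Nakayama's lemma at $(p)$, some nonzero homogeneous $a\in\cO[\sigma][[t]]$ annihilates $\pi_*P^{h\T}$. Proposition \ref{prop:AMN} then gives
\begin{equation}\label{eq:generic}
(P_\Q)^{h\T}[a^{-1}]=0.
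\end{equation}

Let $V=HH(A_\Q/F,M_\Q)$. By Lemma \ref{lem:reg} it is a perfect complex over $K$, with a $K$-linear $\T$-action. We have
$$P\simeq HH(A/\bS[y],M)\otimes_{HH(\Lambda/\bS[y])}D.$$
Since $F$ is a localization of $\Q[y]$, the rationalization of $HH(\Lambda/\bS[y])$ is $F$, and that of $HH(A/\bS[y],M)$ is $V$. Hence
$$P_\Q\simeq V\otimes_FD_\Q\simeq V\otimes_KE_\Q$$
as $E_\Q$-modules with $\T$-action. Applying Proposition \ref{prop:AMN} over $K$ and using \eqref{eq:generic}, we get
$$V^{t\T}\otimes_{K^{t\T}}(E_\Q)^{h\T}[(at)^{-1}]=0.$$
The second factor is nonzero, because $at$ is a nonzero element of the domain $K[\sigma][[t]]$. Since $\pi_*K^{t\T}=K[t^{\pm1}]$ is a graded field, $V^{t\T}=0$. Now apply Proposition \ref{prop:lc}.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec:completion}

We first treat the case of one variable.

\begin{thm}\label{thm:one}
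If $A$ is admissible over a noetherian domain $k$ of characteristic zero, then the equivalent conditions of Theorem \ref{thm:crit} hold.
\end{thm}

\begin{proof}
Condition (2) depends only on the base change to the fraction field $F$, so we may assume $k=F$. By Theorem \ref{thm:spread}, $A$ descends to a finitely generated subfield of $F$. Condition (1) is stable under field extension, so we may assume that $F$ is finite over a rational function field $\Q(y)$. By Lemma \ref{lem:basic}(2), $A$ is admissible over $\Q(y)$, and condition (1) over $\Q(y)$ implies it over $F$. So we may assume $F=\Q(y)$. We verify condition (3) for a given test ring $T=K[x_{m+1},\dots,x_n]/(f_{m+1},\dots,f_n)$.

Let $\Lambda_1$ and $\cO_1$ be the localizations of $\Z[y]$ and $\Z[y,x_1,\dots,x_m]$ at all primitive polynomials. They are principal ideal domains whose maximal ideals are generated by the rational primes, and their rationalizations are $F$ and $K$. For a positive integer $d$, put $\Lambda_d=\Lambda_1[1/d]$ and $\cO_d=\cO_1[1/d]$. By Theorem \ref{thm:spread}, for suitable $d$ the algebra $A$ descends to an admissible algebra $A_d$ over $\Lambda_d$. Write $R_d=\Lambda_d[x_1^{\pm1},\dots,x_n^{\pm1}]$. After replacing $d$ by a multiple, each $f_i$ has coefficients in $\cO_d$ and its constant term is a unit. Then $T_d=\cO_d[x_{m+1},\dots,x_n]/(f_{m+1},\dots,f_n)$ is an $R_d$-algebra, finite and free over $\cO_d$. Set
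$$A'=A_d\otimes_{R_d}\cO_d[x_{m+1}^{\pm1},\dots,x_n^{\pm1}],\qquad M'=A_d^!\otimes_{R_d}T_d.$$

The dg $\cO_d$-algebra $A'$ is a localization of $A_d$, so it is bounded and smooth over $\Lambda_d$. The $\cO_d$-central $A'$-bimodule $M'$ is a Koszul complex on a localization of $A_d^!$. By Lemma \ref{lem:dual}, its total cohomology is finitely generated over $T_d$, so $M'$ is perfect over $\cO_d$. The same lemma gives $M'_\Q\simeq A^!\otimes_RT$.

By Lemma \ref{lem:reg}, $HH(A'/\Lambda_d,M')$ is represented by a finite free complex over $\cO_d$, say of total rank $h$. Choose an odd prime $p>h$ that does not divide $d$. The localizations of $A'$ and $M'$ at $p$ satisfy the hypotheses of Theorem \ref{thm:lift}. Hence
$$HH(A/Q,A^!\otimes_RT)\simeq HH(A'_\Q/F[s^{\pm1}],M'_\Q)$$
is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a transcendence basis $x_1,\dots,x_c\in S$ for the fraction field of $S$ over $F$. After inverting an element, $S$ is \'etale over $F[x_1,\dots,x_c]$. By Lemma \ref{lem:basic}(2), we may replace $S$ by this polynomial ring. Choosing further generators of $R$, we may also replace $R$ by a polynomial ring $F[x_1,\dots,x_n]$, over which $A$ is perfect.

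Affine $n$-space is covered by the tori $\{x_i\neq a_i\text{ for all }i\}$ with $a_i\in\{0,1\}$. By Lemma \ref{lem:basic}, it suffices to treat each of them. After a translation, we may therefore assume that $S=F[x_1^{\pm1},\dots,x_c^{\pm1}]$ and that $A$ is admissible over $F$.

We show by induction on $j\leq c$ that $A[1/g_j]$ is smooth over $k_j=F[x_1^{\pm1},\dots,x_j^{\pm1}][1/g_j]$ for some nonzero $g_j$. For $j=0$ this is the hypothesis. If it holds for some $j<c$, then $A[1/g_j]$ is admissible over $k_j$ with respect to the variables $x_{j+1},\dots,x_n$. Theorem \ref{thm:one} gives the statement for $j+1$. The case $j=c$ is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sard}]
By Lemma \ref{lem:basic}, smoothness of $\cA$ may be checked on any affine open cover. Shrink $Y$ to be affine, cover $X$ by finitely many affine opens, and apply Theorem \ref{main} to each. The claim about fibres follows by base change.
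\end{proof}

\begin{proof}[Proof of Corollary \ref{bertini}]
Let $I\subseteq\bP^r\times\check{\bP}^r$ be the universal hyperplane. Then $X\times_{\bP^r}I$ is a $\bP^{r-1}$-bundle over $X$. So the pullback of $\cA$ to it is finite, and it is smooth over $F$ by Lemma \ref{lem:basic}(1). Apply Corollary \ref{sard} to the projection to $\check{\bP}^r$. Since $I$ is flat over both factors, the derived fibre over the point $[H]$ is $\cA\otimes_{\cO_X}Lf^*\cO_H$.
\end{proof}

\end{document}
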